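\documentclass[11pt,centertags]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Bounded cohomology via Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hartnick and Ott that the fourth continuous bounded cohomology of $\mathrm{SL}_2(\R)$ is trivial. The Poincar\'e lemma on the hyperbolic plane produces an invariant primitive of any cocycle. This primitive is bounded because its four potentially large terms cancel in pairs, up to the Lipschitz constant of a single function.
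\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bounded cohomology entered geometry through the work of Gromov \cite{Gromov}, and its continuous version for locally compact groups was developed by Burger and Monod \cite{BM99,MonodBook}. It remains hard to compute, even for Lie groups. Monod \cite[Problem~A]{MonodICM} asked whether it agrees with ordinary continuous cohomology for connected semisimple Lie groups with finite center. For $\mathrm{SL}_2(\R)$ this would mean that it vanishes above degree two. Degree three was settled by Burger and Monod \cite{BM02}, and degree four by Hartnick and Ott \cite{HO}. The purpose of this note is to give a simple proof of the latter result.

\begin{theorem}[Hartnick--Ott]\label{thm:main}
If a connected real Lie group $G$ has Lie algebra $\mathfrak{sl}_2(\R)$, then
\[
H^4_{cb}(G;\R)=0.
\]
\end{theorem}

We know of two earlier proofs. Both work with cochains on the circle, and both first construct an invariant primitive and then show that it is bounded. Hartnick and Ott solve a system of partial differential equations by means of the Frobenius theorem and the method of characteristics. They obtain boundedness from reflection and permutation symmetries of a particular solution. Ott \cite{Ott} later extended this construction of measurable primitives to higher degrees. The second proof is due to Bucher and Savini \cite{BS} and covers real hyperbolic spaces of every dimension. They adapt spectral sequences of Monod \cite{MonodInfinity} to pass to cochains that are continuous on tuples of distinct points, and they bound a continuous primitive by iterating a functional inequality. Gu, Cheng and Qi \cite{GCQ} have recently used a related iteration, together with a regularization of measurable primitives, for $\mathrm{Sp}(4,\mathbb{C})$.

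In our proof the primitive has the form $\omega_0-\delta f$, where $\omega_0$ is a Poisson integral of the cocycle and $f$ attaches a Lipschitz function on the hyperbolic plane to each ideal triangle. The Lipschitz bound comes directly out of the construction, and it already implies that the primitive is bounded. Indeed, the four triangles spanned by four boundary points fall into two pairs. Within each pair the signs in $\delta f$ are opposite, and the triangles differ by an isometry that moves a suitable base point a bounded distance. So no reflection symmetry, regularization, spectral sequence or iteration is needed. The only result on cohomology that we quote is the standard boundary model, which both earlier proofs also use. The pairing is specific to four points, and we make no claim about higher degrees.

Several ingredients are borrowed. The idea of averaging the cocycle over one variable and correcting the result by the coboundary of a function of three points comes from \cite{HO}. Our forms $\omega_1$, $\omega_2$ and $\eta$ are invariant counterparts of the functions $(c^\sharp,c^\flat)$, $\check c$ and $v$ of that paper. Integration of boundary cocycles against differentials of the Poisson kernel appears in the work of Burger and Iozzi \cite{BI}, and Section~\ref{sec:construction} follows the familiar staircase argument for the de Rham and van Est theorems. Our contribution is to carry a Lipschitz bound through this staircase and to deduce boundedness from it in one step.

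\section{Cochains on the boundary}

\subsection{The boundary model}

Let $\Hy=\{z=x+iy \mid y>0\}$ be the hyperbolic plane, and let $B=\R\cup\{\infty\}$ be its boundary circle, with the Lebesgue measure class. We write $B^{(q)}\subset B^q$ for the conull set of tuples of distinct points. The homogeneous differential is
\[
\delta u(\xi_0,\dots,\xi_q)=\sum_{j=0}^q(-1)^j\,u(\xi_0,\dots,\widehat{\xi_j},\dots,\xi_q).
\]
It commutes with $\Alt$, the signed average over all permutations of the variables. The following result is due to Burger and Monod; see \cite[Thm.~7.5.3, Cor.~7.5.9 and Scholium~7.4.6]{MonodBook}.

\begin{proposition}[Boundary model]\label{prop:model}
Let $Q$ be a closed amenable subgroup of a locally compact second countable group $G$. Then $H^\bullet_{cb}(G;\R)$ is the cohomology of the complex $\bigl(L^\infty_{\mathrm{alt}}((G/Q)^{\bullet+1})^G,\delta\bigr)$ of invariant alternating bounded function classes.
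\end{proposition}

A group $G$ as in Theorem~\ref{thm:main} is a central extension of its adjoint group $\mathrm{PSL}_2(\R)$. It therefore acts transitively on $B$ with solvable, hence amenable, stabilizers. The proposition applies with $G/Q=B$, and the resulting complex is the same for all such $G$. From now on we take $G=\mathrm{PSL}_2(\R)$. This group acts transitively on $B^{(2)}$. It acts freely on $B^{(3)}$ with two open orbits, those of $(0,1,\infty)$ and $(1,0,\infty)$.

\begin{lemma}[Invariant representatives]\label{lem:rep}
Each $c\in L^\infty_{\mathrm{alt}}(B^5)^G$ is represented by a Borel function on $B^{(5)}$ that is everywhere $G$-invariant, alternating, and bounded by $\|c\|_\infty$.
\end{lemma}

\begin{proof}
Let $T\subset B^{(5)}$ consist of the tuples that begin with $(0,1,\infty)$ or $(1,0,\infty)$. Then $(g,\tau)\mapsto g\tau$ is a diffeomorphism $G\times T\to B^{(5)}$. Choose a Borel representative $c_0$ bounded by $\|c\|_\infty$. By invariance of $c$ and Fubini's theorem, $g\mapsto c_0(g\tau)$ is essentially constant for almost every $\tau$. Put $c_1(g\tau)=\int_G c_0(h\tau)\,d\nu(h)$, where $\nu$ is a probability measure in the Haar class. Then $\Alt c_1$ is the required representative.
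\end{proof}

We fix a cocycle $c\in L^\infty_{\mathrm{alt}}(B^5)^G$ and identify it with such a representative. Thus $\delta c=0$ almost everywhere. Our task is to find $p\in L^\infty_{\mathrm{alt}}(B^4)^G$ with $\delta p=c$.

\subsection{Families of differential forms}

A \emph{family of $k$-forms on $B^{(q)}$} assigns a smooth $k$-form $u(\xi)$ on $\Hy$ to each $\xi\in B^{(q)}$. We write $u_z(\xi)$ for its value at $z$. Using the hyperbolic metric, we put $\|u\|=\sup_{z,\xi}|u_z(\xi)|$. The family is \emph{equivariant} if $g^*u(g\xi)=u(\xi)$ for all $g$ and $\xi$. For functions this reads
\begin{equation}\label{eq:equiv}
u_{gz}(g\xi)=u_z(\xi).
\end{equation}
The exterior derivative $d$ acts in the variable $z$, while $\delta$ and $\Alt$ act in the variable $\xi$. So $d$ commutes with $\delta$ and $\Alt$, and all three preserve equivariance. An identity between families holds \emph{almost everywhere} if it holds on all of $\Hy$ for almost every $\xi$. We regard $c$ as an equivariant family of constant functions.

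\subsection{Strategy of proof}

The argument has three steps.
\begin{enumerate}
\item In Section~\ref{sec:poisson} we apply the Poisson integral three times to obtain bounded families $\omega_0,\omega_1,\omega_2$, the last of which consists of forms of top degree.
\item In Section~\ref{sec:lipschitz} we integrate twice to obtain a family $f$ of uniformly Lipschitz functions such that $\omega_0-\delta f$ does not depend on $z$. This is an invariant primitive of $c$.
\item In Section~\ref{sec:bounded} we bound this primitive by evaluating it at one point.
\end{enumerate}

\section{Construction of primitives}\label{sec:construction}

\subsection{Poisson integrals}\label{sec:poisson}

The harmonic measure of $z\in\Hy$ is the probability measure $d\mu_z(\zeta)=P_\zeta(z)\,d\mu(\zeta)$ on $B$, where
\[
d\mu(\zeta)=\frac{d\zeta}{\pi(1+\zeta^2)},\qquad
P_\zeta(z)=\frac{(1+\zeta^2)\,y}{(x-\zeta)^2+y^2},\qquad P_\infty(z)=y.
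\]
The kernel $P$ is smooth on $B\times\Hy$, and $g_*\mu_z=\mu_{gz}$ for all $g\in G$. Moreover $|dP_\zeta|=P_\zeta$, since $|dy|=y$ and each $P_\zeta$ is a positive multiple of a $G$-translate of $y$. For a bounded Borel family $u$ we set
\[
(Iu)_z(\xi)=\int_B u_z(\zeta,\xi)\,d\mu_z(\zeta).
\]
This operation preserves equivariance. Integrating the definition of $\delta u(\zeta,\xi)$ against $d\mu_z(\zeta)$ gives $I\delta u=u-\delta Iu$. Hence, by Fubini's theorem,
\begin{equation}\label{eq:homotopy}
\delta u=0 \text{ almost everywhere}\quad\Longrightarrow\quad \delta Iu=u\text{ almost everywhere}.
\end{equation}

\begin{lemma}\label{lem:omega}
The formulas $\omega_0=Ic$, $\omega_1=I\,d\omega_0$ and $\omega_2=I\,d\omega_1$ define equivariant families $\omega_k$ of $k$-forms on $B^{(4-k)}$ with $\|\omega_k\|\le\|c\|$. Almost everywhere, they satisfy
\[
\delta\omega_0=c,\qquad \delta\omega_1=d\omega_0,\qquad \delta\omega_2=d\omega_1.
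\]
The last identity holds on all of $B^{(3)}$.
\end{lemma}

\begin{proof}
Since $P$ is smooth and $B$ is compact, we may differentiate under the integral sign. This gives
\begin{align*}
\omega_0(\xi)&=\int_{B} c(\zeta_0,\xi)\,P_{\zeta_0}\;d\mu(\zeta_0),\\
\omega_1(\xi)&=\int_{B^2} c(\zeta_0,\zeta_1,\xi)\,P_{\zeta_1}\,dP_{\zeta_0}\;d\mu^{\otimes2}(\zeta),\\
\omega_2(\xi)&=\int_{B^3} c(\zeta_0,\zeta_1,\zeta_2,\xi)\,P_{\zeta_2}\,dP_{\zeta_1}\wedge dP_{\zeta_0}\;d\mu^{\otimes3}(\zeta).
\end{align*}
These forms are smooth in $z$ and Borel in $\xi$. As $|dP_\zeta|=P_\zeta$ has integral one, they are bounded by $\|c\|$, and so are $d\omega_0$ and $d\omega_1$.

We now apply \eqref{eq:homotopy} three times. From $\delta c=0$ we get $\delta\omega_0=c$. Then $\delta d\omega_0=dc=0$, whence $\delta\omega_1=d\omega_0$. Then $\delta d\omega_1=dd\omega_0=0$, whence $\delta\omega_2=d\omega_1$. The last identity holds on a conull $G$-invariant subset of $B^{(3)}$, which must contain both open orbits.
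\end{proof}

\subsection{Lipschitz functions}\label{sec:lipschitz}

\begin{lemma}\label{lem:eta}
There is an equivariant family $\eta$ of $1$-forms on $B^{(2)}$ with $d\eta=\omega_2$ and $\|\eta\|\le\|c\|$.
\end{lemma}

\begin{proof}
The stabilizer of $(0,\infty)$ is the group of dilations. Therefore
\[
\omega_2(0,\infty)=W(x/y)\,\frac{dx\wedge dy}{y^2}
\]
for a smooth function $W$ with $|W|\le\|c\|$. The form
\[
\eta(0,\infty)=\Bigl(\int_0^{1/y}W(sx)\,ds\Bigr)\,dx
\]
is a primitive of $\omega_2(0,\infty)$, and its norm is at most $\|c\|$ because $|dx|=y$. It is invariant under dilations, so it extends to an equivariant family on the single orbit $B^{(2)}$.
\end{proof}

\begin{proposition}[Lipschitz correction]\label{prop:f}
There is an equivariant alternating family $f$ of functions on $B^{(3)}$ such that
\[
\|df\|\le 4\|c\|\qquad\text{and}\qquad d(\omega_0-\delta f)=0\ \text{ almost everywhere}.
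\]
\end{proposition}

\begin{proof}
The equivariant family $\alpha=\omega_1-\delta\eta$ on $B^{(3)}$ satisfies $\|\alpha\|\le4\|c\|$. It consists of closed forms, since $d\alpha=d\omega_1-\delta\omega_2=0$. By the Poincar\'e lemma we may choose primitives of $\alpha(0,1,\infty)$ and $\alpha(1,0,\infty)$. As $G$ acts freely on $B^{(3)}$, these two functions extend to an equivariant family $f$ with $df=\alpha$. Almost everywhere we then have
\[
d(\omega_0-\delta f)=d\omega_0-\delta\omega_1+\delta\delta\eta=0.
\]
Since $\omega_0$ is alternating, these properties, including the bound on $df$, persist when $f$ is replaced by $\Alt f$.
\end{proof}

Note that $f_z(\xi)$ is smooth in $\xi$, by \eqref{eq:equiv} and because the orbits in $B^{(3)}$ are open. Let $S\subset B^{(4)}$ be the set of all $\xi$ for which the function $\omega_0(\xi)-\delta f(\xi)$ is constant on $\Hy$. This is a conull Borel set, invariant under $G$ and under permutations. We define $p(\xi)$ to be this constant for $\xi\in S$, and to be zero otherwise.

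\begin{proposition}[Invariant primitive]\label{prop:p}
The Borel function $p$ is $G$-invariant and alternating, and $\delta p=c$ almost everywhere.
\end{proposition}

\begin{proof}
The family $\omega_0-\delta f$ is equivariant and alternating, which gives the first two claims. Almost everywhere, $\delta p=\delta\omega_0-\delta\delta f=c$.
\end{proof}

\section{Boundedness of primitives}\label{sec:bounded}

\begin{proposition}[Boundedness]\label{prop:bounded}
We have $|p|\le17\,\|c\|$.
\end{proposition}

\begin{proof}
Any four distinct points of $B$ can be reordered and then moved by $G$ to $(0,t,1,\infty)$ with $0<t<1$. The element $z\mapsto(z-t)/z$ of $G$ sends the cyclic shift $(t,1,\infty,0)$ to $(0,1-t,1,\infty)$, so we can arrange that $t\le\frac12$. Since $p$ is invariant and alternating, it suffices to bound $p(\xi)$ for $\xi=(0,t,1,\infty)\in S$ with $0<t\le\frac12$.

We evaluate the constant function $\omega_0(\xi)-\delta f(\xi)$ at $z=i$. The first term is bounded by $\|c\|$, and
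\[
(\delta f)_i(\xi)=\bigl[f_i(t,1,\infty)-f_i(0,1,\infty)\bigr]+\bigl[f_i(0,t,\infty)-f_i(0,t,1)\bigr].
\]
Consider the elements of $G$ given by
\[
g(z)=(1-t)z+t,\qquad h(z)=\frac{z}{z+1-t}.
\]
They satisfy $g(0,1,\infty)=(t,1,\infty)$ and $h(0,t,\infty)=(0,t,1)$. Hence \eqref{eq:equiv} yields
\[
(\delta f)_i(\xi)=\bigl[f_i(t,1,\infty)-f_{g(i)}(t,1,\infty)\bigr]+\bigl[f_{h(i)}(0,t,1)-f_i(0,t,1)\bigr].
\]
Each bracket is now a difference of two values of one $4\|c\|$-Lipschitz function on $\Hy$. Therefore
\[
|p(\xi)|\le\|c\|+4\|c\|\,\bigl(\dist(i,g(i))+\dist(i,h(i))\bigr).
\]
A real matrix $M$ of positive determinant satisfies
\[
\cosh\dist(i,M(i))=\frac{\sum_{j,k}M_{jk}^2}{2\det M}.
\]
The matrices $\left(\begin{smallmatrix}1-t&t\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1-t\end{smallmatrix}\right)$ of $g$ and $h$ each have three nonzero entries, all in $[0,1]$, and determinant $1-t\ge\frac12$. So both distances are at most $\operatorname{arcosh}3<2$, and the estimate follows.
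\end{proof}

By Propositions~\ref{prop:p} and~\ref{prop:bounded}, the cocycle $c$ is the coboundary of $p\in L^\infty_{\mathrm{alt}}(B^4)^G$. In view of Proposition~\ref{prop:model}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
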